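\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label={(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathrm{T}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\title{Log-concavity of the Conway polynomial of long positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Stoimenow's conjecture on the strict log-concavity of the Conway polynomial of positive links for the closure of every positive braid with $n$ strands and at least $Cn\log^2n$ crossings, where $C$ is an absolute constant. As a consequence, the conjecture has at most finitely many exceptions among Lorenz links. The main tool is a bound, independent of the number of strands, on the number of zeros of the Conway polynomial away from the imaginary axis.
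\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this article is to prove a conjecture of Stoimenow for all positive braids that are not too short compared to their number of strands. We begin with the objects involved.

An oriented link is \emph{positive} if it has a diagram with only positive crossings. The Conway polynomial of a non-split positive link with $\mu$ components has the form
\[
\nabla(z)=z^{\mu-1}\sum_{k=0}^{g}c_kz^{2k}
\]
with all $c_k>0$, see~\cite{Cro89}. In 2005, Stoimenow~\cite[Conjecture~1]{Sto05} conjectured that
\begin{equation}
\label{eq:conj}
c_k^2>c_{k-1}c_{k+1}\qquad\text{for all }0<k<g\,.
\end{equation}
This is the counterpart for positive links of the log-concave form of Fox's trapezoidal conjecture for alternating links.

By a \emph{positive braid} we mean a word $\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$ in the standard generators $\sigma_1,\dots,\sigma_{n-1}$ of the braid group on $n\ge2$ strands in which every generator occurs. (If one is missing, the closure is split and $\nabla=0$.) We call $\ell$ the \emph{length} of $\beta$, and write $N$ for the largest number of occurrences of a single generator.

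We can now state our theorem.

\begin{thm}
\label{thm}
Let $\nabla$ be the Conway polynomial of the closure of a positive braid, with $n,\ell,N$ as above.
\begin{enumerate}
\item There is an absolute constant $C_0$ such that~\eqref{eq:conj} holds whenever
\[
\ell\ge C_0\,n\log^2(2N)\,.
\]
\item Let $Z>0$ and $0<\varepsilon_0<1$. There is a constant $C$ depending only on $Z$ and $\varepsilon_0$ such that, for $0<r\le Z$ and $0<\varepsilon\le\varepsilon_0$, the disc $|z-r|\le\varepsilon r$ contains at most
\[
C\varepsilon^3r^2\ell
\]
zeros of $\nabla$, counted with multiplicity. It contains none if $\varepsilon rN\le1/C$.
\end{enumerate}
\end{thm}

\begin{rems}
\begin{enumerate}
\item We do not prove the conjecture in full. It remains open for shorter braids, and for positive links that are not closures of positive braids. Note that a generator occurring only once exhibits a connected sum, so the braids of interest have $\ell\ge2(n-1)$. Our threshold exceeds this by a factor $O(\log^2n)$, see Corollary~\ref{cor}.
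\item The first point is proved by contradiction, and we have no numerical value for $C_0$.
\item If all zeros of $\nabla$ are purely imaginary, then~\eqref{eq:conj} follows from Newton's inequalities. The second point is our substitute for this property. It makes no assumption on the length.
\end{enumerate}
\end{rems}

\begin{ex}
The braid $(\sigma_1^2\sigma_2^2\cdots\sigma_{n-1}^2)^j$ has $N=2j$ and $\ell\ge jn$. Hence there is a $j_0$ such that its closure satisfies~\eqref{eq:conj} for all $j\ge j_0$ and \emph{all} $n$. More generally, a fixed number of crossings per strand suffices if the generators occur with frequencies that differ by a bounded factor.
\end{ex}

The parameter $N$ can be removed from the statement.

\begin{cor}
\label{cor}
There is an absolute constant $C_1$ such that~\eqref{eq:conj} holds for the closure of every positive braid with $\ell\ge C_1n\log^2n$. In particular, \eqref{eq:conj} holds for all but finitely many closures of positive braids containing a half twist, and for all but finitely many Lorenz links.
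\end{cor}

We now describe earlier work. Stoimenow~\cite{Sto05} proved his conjecture for positive alternating links, whose Conway polynomials have purely imaginary zeros, and checked it for positive knots with at most 16 crossings. Cimasoni, Ferretti, Harper, Kohli and Tahar~\cite{CFHKT} recently gave a shorter proof of the alternating case, and report the general case as open. The same argument applies when all zeros of the Alexander polynomial lie on the unit circle, as for algebraic links. It does not apply to general positive braids, not even on three strands, as one sees from the study of their zeros by Dunfield and Tiozzo~\cite{DT}. For the zeros in the case of Lorenz knots, see Dehornoy~\cite{Deh15}.

Several of our tools are classical. Deducing log-concavity from a local limit theorem is a standard method, see e.g.~\cite{OR85}, and limit theorems are derived from the location of zeros in~\cite{LPRS}. The interpretation of Burau matrices of positive braids as Markov chains is due to Jones~\cite{Jon87}, see also~\cite{LTW}, as is the expression of the Alexander polynomial through Hecke algebra characters~\cite{Jon87}. Our main new ingredient is Proposition~\ref{prop:disp}, an inequality for products of Burau matrices whose constant depends neither on the word nor on the number of strands.

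Section~\ref{sec:back} collects background on Burau matrices, on the region matrix, and on coefficients viewed as probabilities. In Section~\ref{sec:proof}, we prove the second point of Theorem~\ref{thm} (Section~\ref{sub:zeros}), estimate the size of $\nabla$ (Section~\ref{sub:size}), and deduce the first point and Corollary~\ref{cor} (Section~\ref{sub:lc}). Proposition~\ref{prop:disp} is proved last, in Section~\ref{sub:disp}.

\section{Background}
\label{sec:back}

This section gives two determinantal formulas for $\nabla$ (Sections~\ref{sub:burau} and~\ref{sub:region}) and a criterion for~\eqref{eq:conj} (Section~\ref{sub:prob}). We fix a positive braid $\beta$ and number its crossings $v=1,\dots,\ell$. The crossings with $i_v=i$ form the \emph{column}~$i$. Recall that $\nabla$ is monic of degree $d:=\ell-n+1$, see~\cite{Sta78,Cro89}.

\subsection{Burau matrices}
\label{sub:burau}

Write $z=2\sinh s$ and $t=e^{-2s}$, and set $s(r)=\operatorname{arsinh}(r/2)$ for $r>0$. For $x\in\C^{n-1}$, with the convention $x_0=x_n=0$, define
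\[
(Bx)_i=2\cosh(s)\,x_i-x_{i-1}-x_{i+1}\,,\qquad R_ix=x-e^{-s}(Bx)_i\,e_i\,.
\]
In the coordinates $X_j=e^{-sj}x_j$, the map $R_i$ replaces $X_i$ by $tX_{i-1}-tX_i+X_{i+1}$. It is thus the reduced Burau matrix of $\sigma_i$. With $T=R_{i_\ell}\cdots R_{i_1}$, Burau's formula~\cite[Theorem~3.11]{Bir74} reads
\begin{equation}
\label{eq:burau}
\nabla(z)=e^{sd}\,\frac{1-t}{1-t^n}\det(\mathrm{Id}-T)=e^{s\ell}\,\frac{\sinh s}{\sinh ns}\det(\mathrm{Id}-T)\,.
\end{equation}
The normalization is checked by letting $t\to0$, in which case $T\to0$.

A \emph{motion} is a sequence $x(0),\dots,x(\ell)$ of vectors such that $x(v)-x(v-1)=m_ve_{i_v}$ for some numbers $m_v$, called its \emph{increments}. It is \emph{free} if $x(v)=R_{i_v}x(v-1)$ for all $v$. Expanding one step at a time shows that a real free motion with $s>0$ satisfies
\begin{equation}
\label{eq:energy}
\langle Bx(0),x(0)\rangle-\langle Bx(\ell),x(\ell)\rangle=2\sinh(s)\sum_vm_v^2\,.
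\end{equation}

\begin{lem}
\label{lem:large}
All zeros of $\nabla$ satisfy $|z|<6$. For $|z|\ge6$, we have
\[
\log\big(\nabla(z)/z^d\big)=dz^{-2}+O\big(d|z|^{-4}+n|z|^{-2}\big)
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
If $|z|\ge6$, we can choose $s$ with $|t|\le1/25$. Then $R_i$ replaces $x_i$ by a number of modulus at most $\frac12\|x\|_\infty$. As every generator occurs, $T$ has spectral radius at most $\frac12$. So $\log(e^{-sd}\nabla)$ is holomorphic in $|t|\le1/25$, is $O(n)$ there, and vanishes at $t=0$. By the Schwarz lemma, it is $O(n|t|)$. Finally, $e^s=z/(1-t)$ and $t=z^{-2}+O(|z|^{-4})$.
\end{proof}

\subsection{The region matrix}
\label{sub:region}

A motion is \emph{periodic} if $x(\ell)=x(0)$. Such a motion amounts to a labelling of the regions of the closed braid diagram that vanishes on the innermost and outermost regions. We identify the space of periodic motions with $\C^\ell$ through the coordinates $x_{i_v}(v)$. Define endomorphisms of this space by
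\[
(Dx)_v=m_v\,,\qquad(Px)_v=x_{i_v}(v)+x_{i_v}(v-1)\,,\qquad(Qx)_v=x_{i_v-1}(v)+x_{i_v+1}(v)\,,
\]
and set $M=\sinh(s)D+\cosh(s)P-Q$. Thus
\begin{equation}
\label{eq:M}
(Mx)_v=e^sm_v+(Bx(v-1))_{i_v}\,.
\end{equation}
Up to signs, $M$ is the region matrix of Alexander and Kauffman~\cite{Kau83} with two columns deleted.

We have $\det M=e^{s\ell}\det(\mathrm{Id}-T)$. Indeed, regard $x(0)$ as $n-1$ further unknowns, and add the equations $x(0)-x(\ell)=0$. Eliminating $x(0)$ gives back $M$. In the other unknowns the system is triangular with diagonal entries $e^s$, and eliminating them gives $\mathrm{Id}-T$.

Let $\mathcal C\subset\C^\ell$ be the space of vectors that are constant on each column, and let $\Pi$ be the orthogonal projection onto $H=\mathcal C^\perp$. The map $M$ preserves $\mathcal C$ and acts on it by $B$, whose determinant is $\sinh ns/\sinh s$. The maps $P$ and $Q$ also preserve $\mathcal C$, and $D$ induces an isomorphism $\C^\ell/\mathcal C\to H$. So we can define real operators $K=\Pi PD^{-1}$ and $J=\Pi QD^{-1}$ on $H$. By~\eqref{eq:burau}, there is a constant $\kappa\neq0$ such that, for $\Re z>0$,
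\begin{equation}
\label{eq:A}
\nabla(z)=\kappa\det A(z)\,,\qquad A(z):=\Pi MD^{-1}=\tfrac z2\,\mathrm{Id}+b(z)K-J\,,\qquad b(z):=\sqrt{1+z^2/4}\,.
\end{equation}

The operators $K$ and $J$ are skew-symmetric. Indeed, for a real periodic motion, $\langle Px,Dx\rangle$ and $\langle Qx,Dx\rangle$ are the total changes of $\sum_jx_j^2$ and of $\sum_jx_jx_{j+1}$, so both vanish. This cancellation is a special case of the identity by which Cimasoni, Ferretti and Liu factor Kashaev's matrix through Kauffman's~\cite[Lemmas~2 and~3]{CFL}.

We need two more facts. First, reading the word and the motions backwards replaces $D$ by $-D$ and preserves $P$ and $Q$, so it replaces $A(z)$ by its transpose. Second, summing increments along a column gives
\begin{equation}
\label{eq:K}
K=\Pi\widetilde K|_H\,,\qquad\widetilde K_{vu}=\begin{cases}\sgn(v-u)&\text{if }i_u=i_v\,,\\0&\text{otherwise.}\end{cases}
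\end{equation}

\subsection{Coefficients as probabilities}
\label{sub:prob}

For $r>0$, let $Y$ be a random variable whose law $p_j=\PP(Y=j)$ is proportional to $c_jr^{2j}$. Its variance is
\begin{equation}
\label{eq:var}
V(r)=\tfrac14(r\partial_r)^2\log\nabla(r)\,.
\end{equation}
Given $0<k<g$, we can choose $r$ such that $\EE Y=k$. The $k$-th inequality in~\eqref{eq:conj} is equivalent to $p_k^2>p_{k-1}p_{k+1}$. Set $V=V(r)$ and $\varphi(\theta)=\EE e^{\ii\theta(Y-k)}$, so that $|\varphi(\theta)|=|\nabla(re^{\ii\theta/2})|/\nabla(r)$.

Let $\zeta_1,\dots,\zeta_g$ be the zeros of $\sum_jc_j\zeta^j$, written $\zeta_j=z_j^2$ with $\Re z_j\ge0$, and put
\[
q_j=\frac{r^2}{r^2-\zeta_j}\,,\qquad u_j=u_j(r)=q_j(1-q_j)=\frac{-r^2\zeta_j}{(r^2-\zeta_j)^2}\,.
\]
Then $\EE w^Y=\prod_j(1+q_j(w-1))$. It follows that $k=\sum_jq_j$ and $V=\sum_ju_j$, and that
\begin{equation}
\label{eq:phi}
|\varphi(\theta)|^2=\varphi(\theta)\varphi(-\theta)=\prod_j(1-2yu_j)\,,\qquad y:=1-\cos\theta\,.
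\end{equation}

\begin{lem}
\label{lem:gauss}
Consider a sequence of such random variables with $V\to\infty$, and assume that
\begin{enumerate}[label=(\alph*)]
\item $|\varphi(\theta)|\le e^{-cV\theta^2}$ on $[-\pi,\pi]$ for a fixed $c>0$;
\item $\varphi(\tau/\sqrt V)\to e^{-\tau^2/2}$ for all $\tau\in\R$.
\end{enumerate}
Then eventually $p_k^2>p_{k-1}p_{k+1}$. Condition~(b) holds if $\sum_j|u_j|=O(V)$ and $\max_j|u_j|=o(V)$.
\end{lem}

\begin{proof}
By dominated convergence,
\[
V^{3/2}(2p_k-p_{k-1}-p_{k+1})=\frac{V^{3/2}}\pi\int_{-\pi}^\pi(1-\cos\theta)\varphi(\theta)\,d\theta\longrightarrow\frac1{2\pi}\int_\R\tau^2e^{-\tau^2/2}\,d\tau>0\,.
\]
So eventually $p_k>\frac12(p_{k-1}+p_{k+1})\ge\sqrt{p_{k-1}p_{k+1}}$. For the last claim, note that $|q_j|\le1+|u_j|^{1/2}=o(\sqrt V)$. Hence
\[
(\log\varphi)''(\theta)=-\sum_j\frac{u_je^{\ii\theta}}{(1+q_j(e^{\ii\theta}-1))^2}=-V+o(V)
\]
uniformly for $\theta=O(V^{-1/2})$.
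\end{proof}

\section{Proofs}
\label{sec:proof}

Both points of Theorem~\ref{thm} rest on the following inequality, whose proof is postponed to Section~\ref{sub:disp}.

\begin{prop}
\label{prop:disp}
Let $s>0$, and consider any word of length $\ell$ in $\sigma_1,\dots,\sigma_{n-1}$, possibly with some generators missing. Then every real free motion satisfies
\[
\big(x_i(\ell)-x_i(0)\big)^2\le45\sum_ve^{-s|i-i_v|}m_v^2\qquad\text{for all }i\,.
\]
\end{prop}

Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on the braid.

\subsection{Counting zeros}
\label{sub:zeros}

In this subsection we prove the second point of Theorem~\ref{thm}, so constants may depend on $Z$ and $\varepsilon_0$. Fix $0<r\le Z$ and write $s=s(r)$, which is comparable to $r$. The operator $A=A(r)$ satisfies $A+A^\tp=r\,\mathrm{Id}$, and is therefore invertible. A \emph{run} is a set of consecutive crossings of one column. For two runs $I$ and $I'$, put
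\[
\Gamma(I,I')=\langle A^{-1}\Pi\one_{I'},\one_I\rangle\,.
\]

\begin{lem}
\label{lem:runs}
For every run $I'$ and every family $\mathcal I$ of pairwise disjoint runs,
\[
\sum_{I\in\mathcal I}\big(\Gamma(I,I')^2+\Gamma(I',I)^2\big)\le Cr^{-3}\,.
\]
\end{lem}

\begin{proof}
Let $I'$ lie in column $j$, set $m=A^{-1}\Pi\one_{I'}$, and let $x$ be a real periodic motion with increments $m$. Then $Mx-\one_{I'}\in\mathcal C$. As $B$ is invertible, we can add a constant motion to $x$ so that $Mx=\one_{I'}$. By~\eqref{eq:M}, the motion $x$ is free before the first crossing of $I'$ and after the last one, while $x-B^{-1}e_j$ is free from the first to the last.

Let $I$ be a run in column $i$. Applying Proposition~\ref{prop:disp} to at most three subwords gives
\begin{equation}
\label{eq:run}
\langle m,\one_I\rangle^2\le135\sum_{\min I\le v\le\max I}e^{-s|i-i_v|}m_v^2\,.
\end{equation}
In particular $\frac r2\|m\|^2=\langle Am,m\rangle=\langle\one_{I'},m\rangle\le C\|m\|$, so that $\|m\|\le C/r$. Now sum~\eqref{eq:run} over $I\in\mathcal I$. Disjoint runs of one column have disjoint ranges of summation, and $\sum_ie^{-s|i-i_v|}\le C/r$. This bounds $\sum_I\Gamma(I,I')^2$. The other sum is the same quantity for the reversed word.
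\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}\,(ii)]
Put $\varepsilon'=\varepsilon/\sqrt{\varepsilon_0}$ and $\alpha=1-\sqrt{\varepsilon_0}$. Let $\Lambda=2^{p_0}\ge1$ be the largest power of two with $(\Lambda-1)\varepsilon'r\le\alpha/3$. Then $\Lambda\ge c/(\varepsilon r)$.

We first split $K$ into a short-range and a long-range part. Number the crossings of each column $0,1,2,\dots$ in order. A \emph{block of level $p$} consists of the crossings of a column whose numbers lie in some $[a2^p,(a+1)2^p)$. Two non-empty blocks of level $p$ are \emph{twins} if they are the two halves of a block of level $p+1$. The earlier twin has $2^p$ elements, so at most $2^{1-p}\ell$ blocks of level $p$ have a twin. Let $\mathcal B$ be the set of blocks of level at least $p_0$ that have a twin, and define $U\colon H\to\C^{\mathcal B}$ by $(Um)_I=\langle m,\one_I\rangle$. Two crossings of a column either lie in the same block of level $p_0$, or are separated by exactly one pair of twins in $\mathcal B$. Hence~\eqref{eq:K} gives
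\[
K=K_0+U^\tp\Omega U\,,\qquad\|K_0\|\le\Lambda-1\,,
\]
where $\Omega$ is a signed permutation matrix that exchanges twins.

The matrix $\Gamma=UA^{-1}U^\tp$ has entries $\Gamma(I,I')$. Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For each pair of levels $p,q$, apply Lemma~\ref{lem:runs} with $I'$ in the higher of the two levels. We get
\begin{equation}
\label{eq:HS}
\|\Gamma\|_2^2\le Cr^{-3}\sum_{p,q\ge p_0}2^{-\max(p,q)}\ell\le\frac{C\ell}{\Lambda r^3}\le\frac{C\varepsilon\ell}{r^2}\,.
\end{equation}

Now let $|z-r|\le\varepsilon'r$. Then $\Re z\ge\alpha r$ and $|b(z)-b(r)|\le\frac14|z^2-r^2|\le\frac34\varepsilon'r^2$. Set
\[
E=\tfrac{z-r}2\,\mathrm{Id}+(b(z)-b(r))K_0\,,\qquad A_0(z)=A+E\,.
\]
By the choice of $\Lambda$, we have $\|E\|\le r$, and the Hermitian part of $A_0(z)$ is at least $\alpha r/4$. So $A_0(z)$ is invertible with $\|A_0(z)^{-1}\|\le C/r$, and~\eqref{eq:A} yields
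\begin{equation}
\label{eq:factor}
\nabla(z)=\kappa\det A_0(z)\,\det(\mathrm{Id}+G(z))\,,\qquad G(z)=(b(z)-b(r))\,\Omega\,UA_0(z)^{-1}U^\tp\,.
\end{equation}
If $\varepsilon rN$ is small enough, then $\Lambda\ge N$ and $\mathcal B$ is empty, so $\nabla$ has no zero in the disc.

In general, we have
\[
A_0(z)^{-1}=A^{-1}-A^{-1}E'A^{-1}\,,\qquad E'=E-EA_0(z)^{-1}E\,,\qquad\|E'\|\le Cr\,.
\]
Since $A^{-1}A^{-\tp}=A^{-\tp}A^{-1}=(A^{-1}+A^{-\tp})/r$, the Schatten $4$-norms of $UA^{-1}$ and $A^{-1}U^\tp$ have squares at most $2\|\Gamma\|_2/r$. H\"older's inequality now gives $\|UA_0(z)^{-1}U^\tp\|_2\le C\|\Gamma\|_2$. By~\eqref{eq:HS}, it follows that
\[
\|G(z)\|_2^2\le C\varepsilon^3r^2\ell\,.
\]

Consider the holomorphic function $F=\det(\mathrm{Id}+G)e^{-\tr G}$ on $|z-r|\le\varepsilon'r$. It has the same zeros as $\nabla$ by~\eqref{eq:factor}, and $F(r)=1$. Applying $|1+\lambda|^2\le e^{2\Re\lambda+|\lambda|^2}$ to the eigenvalues of $G$ gives $\log|F|\le\frac12\|G\|_2^2$. By Jensen's formula, $F$ has at most $C\varepsilon^3r^2\ell/\log(\varepsilon'/\varepsilon)$ zeros in $|z-r|\le\varepsilon r$.
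\end{proof}

Let us record a consequence in the notation of Section~\ref{sub:prob}. As $|r+z_j|\ge|z_j|$, we have $|u_j|\le r^2/|z_j-r|^2$. Summing over dyadic annuli around $r$, we obtain
\begin{equation}
\label{eq:near}
\sum_{|z_j-r|\le\varepsilon r}|u_j(r)|\le C\varepsilon r^2\ell\qquad(0<\varepsilon\le\tfrac12,\ 0<r\le Z)\,.
\end{equation}

\subsection{The size of the Conway polynomial}
\label{sub:size}

For a long braid, $\nabla(r)$ is roughly $e^{s(r)\ell}$ on the positive axis, and $\nabla$ is exponentially smaller off the real axis. The next two propositions make this precise.

\begin{prop}
\label{prop:real}
For $0<r\le Z$, we have $|\log\nabla(r)-s(r)d|\le Cn\log(2+1/r)$, where $C$ depends only on $Z$.
\end{prop}

\begin{proof}
Consider a real free motion with $s=s(r)$, and let $v$ be the first crossing of column $i$. Then $x_i(v-1)=x_i(0)$, so
\[
(Bx(0))_i=-e^sm_v+\sum_{j=i\pm1}\big(x_j(v-1)-x_j(0)\big)\,.
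\]
We square, apply Proposition~\ref{prop:disp} and sum over $i$, obtaining $\|Bx(0)\|^2\le Cs^{-1}\sum_vm_v^2$. As $B\ge s^2$, this gives $\langle Bx(0),x(0)\rangle\le Cs^{-3}\sum_vm_v^2$. By~\eqref{eq:energy}, the map $T$ contracts the norm defined by $B$ by a factor $1-cs^4$. Hence $(cs^4)^{n-1}\le|\det(\mathrm{Id}-T)|\le2^{n-1}$, and we conclude by~\eqref{eq:burau}.
\end{proof}

\begin{prop}
\label{prop:off}
For every compact set $\mathcal K\subset\C\setminus\R$, there are constants $c,C>0$ such that
\[
|\nabla(z)|\le C^ne^{(s(|z|)-c)\ell}\qquad\text{for all }z\in\mathcal K\,.
\]
\end{prop}

\begin{proof}
Consider the Hecke algebra of the symmetric group $S_n$, with quadratic relation $\sigma_i^2=z\sigma_i+1$. Let $\tau_i$ be the simple transpositions. In the regular representation on $\C^{S_n}$, the generator $\sigma_i$ acts on each pair of coordinates with $w<\tau_iw$ by
\[
G_i\colon(f_w,f_{\tau_iw})\longmapsto(f_{\tau_iw},\,f_w+zf_{\tau_iw})\,.
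\]
Write $z=|z|e^{\ii\omega}$ and $\lambda=e^{s(|z|)}$. This $2\times2$ matrix has singular values $\lambda^{\pm1}$. Its norm is attained exactly on the line spanned by $(1,\lambda e^{-\ii\omega})$, which it maps to the line spanned by $(1,\lambda e^{\ii\omega})$.

We claim that $\|G_jG_i\|<\lambda^2$ if $|i-j|\le1$ and $z\notin\R$. Otherwise there is a vector $f\ne0$ with $f_{\tau_iw}=\lambda e^{\ii\omega}f_w$ whenever $w<\tau_iw$, and $f_{\tau_jw}=\lambda e^{-\ii\omega}f_w$ whenever $w<\tau_jw$. If $i=j$, this forces $e^{2\ii\omega}=1$. If $|i-j|=1$, then $f_w\neq0$ for the shortest element $w$ of some coset of $\langle\tau_i,\tau_j\rangle$, and the equality $\tau_i\tau_j\tau_iw=\tau_j\tau_i\tau_jw$ again forces $e^{2\ii\omega}=1$. This proves the claim. Splitting $S_n$ into such cosets shows that these norms can be computed in $S_3$. Hence $\|G_jG_i\|\le e^{-c}\lambda^2$ on a compact neighbourhood $\mathcal K'\subset\C\setminus\R$ of $\mathcal K$, uniformly in $i,j$ and $n$.

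Next we find many such pairs in $\beta$. Using commutations only, write $\beta$ in Cartier--Foata normal form~\cite{CF69}. It is then a product of layers, each made of letters whose indices differ pairwise by at least $2$. Moreover, each letter outside the first layer has a \emph{partner} in the previous layer whose index differs from its own by at most $1$. Either the even layers, or the odd layers other than the first, contain at least $(\ell-n)/2$ letters. In each of these layers, select the letters whose indices lie in the most frequent class modulo~$3$. The index of a selected letter differs by at least $2$ from those of the partners of the other selected letters of its layer. So further commutations place each selected letter right after its partner, and we obtain at least $(\ell-n)/6$ disjoint pairs. Therefore
\[
\|G_{i_\ell}\cdots G_{i_1}\|\le C^ne^{-c\ell}\lambda^\ell\qquad\text{on }\mathcal K'\,.
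\]

Now let $s$ be complex, with $2\sinh s=z$. For $t\ne-1$, the matrix $R_i$ is diagonalizable with eigenvalues $1,\dots,1,-t$. So the operators $e^s\bigwedge^aR_i$ satisfy the Hecke relations for every $a$, and by continuity they do so for all $t$. The eigenvalues of $e^{s\ell}\bigwedge^aT$ are thus eigenvalues of $G_{i_\ell}\cdots G_{i_1}$. Expanding $\det(\mathrm{Id}-T)=\sum_a(-1)^a\tr\bigwedge^aT$ in~\eqref{eq:burau}, we get
\[
|\nabla(z)\sinh ns|\le C^ne^{(s(|z|)-c)\ell}\qquad\text{on }\mathcal K'\,.
\]

It remains to remove the factor $\sinh ns$. By subharmonicity, $\log|\nabla(2\sinh s)|$ is at most its mean over a circle of radius $\delta$ in the $s$-plane. Fix $\delta$ so small that, for centres corresponding to points of $\mathcal K$, the circle maps into $\mathcal K'$ and $s(|z|)$ differs from its value at the centre by at most $c/2$. The mean of $\log|\sinh ns|$ over this circle is a mean of $\log|\sinh|$ over a circle of radius $n\delta$. It is at least the mean over the concentric circle of radius $\delta$, which is bounded below independently of the centre. The proposition follows.
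\end{proof}

\subsection{Log-concavity}
\label{sub:lc}

We need one more consequence of the zero count. Given $0<\eta<\pi/2$, call the zero $\zeta_j$ \emph{good} if $|\arg(-\zeta_j)|\le\eta$, and \emph{bad} otherwise.

\begin{lem}
\label{lem:bad}
For $0<r\le1$, we have
\[
\sum_{\zeta_j\ \mathrm{bad}}|u_j(r)|\le C_\eta\,r^2\ell\,\log\big(2+\min(1/r,N)\big)\,.
\]
\end{lem}

\begin{proof}
The zeros with $|z_j-r|\le r/2$ are covered by~\eqref{eq:near}. The others satisfy $|u_j|\le9\min(r/|z_j|,|z_j|/r)^2$. The compact set $\{1\le|z|\le2,\ |\arg z|\le(\pi-\eta)/2\}$ lies in a disc $|z-R|\le\varepsilon_0R$ with $\varepsilon_0<1$. By Theorem~\ref{thm}\,(ii) and Lemma~\ref{lem:large}, the number of bad zeros with $\rho\le|z_j|\le2\rho$ is therefore at most $C_\eta\rho^2\ell$, and there are none unless $c_\eta/N\le\rho\le6$. Sum over dyadic values of $\rho$. Those with $\rho\le r$ contribute at most $C_\eta r^2\ell$ in total, and each of the others contributes at most $C_\eta r^2\ell$.
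\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}\,(i)]
Suppose that no constant $C_0$ works, and write $h=\ell/n$. Then there is a sequence of positive braids with $h/\log^2(2N)\to\infty$, each with an index $0<k<g$ such that $c_k^2\le c_{k-1}c_{k+1}$. In particular, $h\to\infty$ and $d\sim\ell$. Choose $r$ with $\EE Y=k$ as in Section~\ref{sub:prob}. After passing to a subsequence, $r$ converges in $[0,\infty]$. We show in each case that eventually $p_k^2>p_{k-1}p_{k+1}$, which is a contradiction. We pass to further subsequences without comment.

\medskip\noindent\emph{Case 1: $r\to\infty$.}
Put $\lambda=d/r^2$. By Lemma~\ref{lem:large}, we have $\EE w^{g-Y}=e^{F(w)-F(1)}$, where $F$ is holomorphic and $F(w)/\lambda\to w$ uniformly on $|w|\le2$. By Cauchy's estimates, the derivatives converge on $|w|\le1$. Thus $g-k\sim\lambda\sim V$. If the positive integer $g-k$ is constant, then $g-Y$ converges to a Poisson law with positive mean, which is strictly log-concave. If $g-k\to\infty$, then
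\[
\log\varphi(\theta)=\lambda\big(e^{-\ii\theta}-1+\ii\theta+o(1)\,\theta^2\big)
\]
uniformly on $[-\pi,\pi]$, and Lemma~\ref{lem:gauss} applies.

\medskip\noindent\emph{Case 2: $r$ has a finite positive limit.}
Here constants may depend on the limit. Since $|u_j|\le r^2/|z_j-r|^2$ and $g\le\ell$, Theorem~\ref{thm}\,(ii) gives
\begin{equation}
\label{eq:tail}
\#\{j:|u_j|\ge\lambda\}\le C\ell\min(1,\lambda^{-3/2})\qquad\text{for all }\lambda>0\,.
\end{equation}
In particular, $V\le\sum_j|u_j|\le C\ell$ and $\max_j|u_j|\le C\ell^{2/3}$.

We claim that $V\ge c\ell$. Fix small numbers $\varepsilon$ and $\delta\le\varepsilon/4$. We have $(r\partial_r)^2s(r)=\tanh s/\cosh^2s>0$. Take the second difference of $\log\nabla$ at $re^{-\delta},r,re^\delta$, and use Proposition~\ref{prop:real} and~\eqref{eq:var}. This shows that eventually $V(\rho)\ge c\ell$ for some $\rho\in[re^{-\delta},re^\delta]$, with $c$ independent of $\varepsilon$ and $\delta$. The zeros with $|z_j-r|\le\varepsilon r$ satisfy $|z_j-\rho|\le2\varepsilon\rho$. By~\eqref{eq:near}, they contribute at most $C\varepsilon\ell$ in absolute value to each of $V(r)$ and $V(\rho)$. The other zeros satisfy $|u_j(r)-u_j(\rho)|\le C_\varepsilon\delta$. Choosing first $\varepsilon$ and then $\delta$ small enough proves the claim. So condition~(b) of Lemma~\ref{lem:gauss} holds.

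For complex $a$, we have $\log|1-a|\le-\Re a+\min(|a|^2/2,\,2|a|)$. Together with~\eqref{eq:phi} and~\eqref{eq:tail}, this gives
\[
\log|\varphi(\theta)|^2\le-2yV+C\ell y^{3/2}\,.
\]
Hence condition~(a) holds for $|\theta|\le\theta_0$, for a fixed small $\theta_0>0$. For $\theta_0\le|\theta|\le\pi$, Propositions~\ref{prop:real} and~\ref{prop:off} give $|\varphi(\theta)|\le C^ne^{-c\ell}$. As $n=o(\ell)$, condition~(a) eventually holds there too.

\medskip\noindent\emph{Case 3: $r\to0$.}
Set $W=\sum_j|u_j(r)|$. We first show that, for each fixed $\eta$, the bad zeros contribute $o(W)$ to this sum.

Let $\rho_0=\max(r,h^{-1}\log^2h)$. Then $\rho_0\to0$ and $n\log(1/\rho_0)=o(\rho_0\ell)$. By Proposition~\ref{prop:real},
\[
\log\nabla(2\rho_0)-2\log\nabla(\rho_0)+\log\nabla(\rho_0/2)\sim\rho_0\ell/4\,.
\]
So $V(\rho)\ge c\rho_0\ell$ for some $\rho\in[\rho_0/2,2\rho_0]$. By Lemma~\ref{lem:bad}, the bad zeros contribute $o(\rho_0\ell)$ to $V(\rho)$. For a good zero, $|u_j(\rho)|$ is within a factor $2$ of $\rho^2|\zeta_j|/(\rho^2+|\zeta_j|)^2$, and likewise at $r$. As $r\le2\rho$, this gives $|u_j(r)|\ge c(r/\rho)^2|u_j(\rho)|$. Hence $W\ge cr^2\ell/\rho_0$. By Lemma~\ref{lem:bad} again, the share of the bad zeros in $W$ is at most
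\[
C_\eta\,\rho_0\log\big(2+\min(1/r,N)\big)\le C_\eta\Big(r\log(2+1/r)+\frac{\log^2h}h\log(2+N)\Big)\,.
\]
This tends to $0$, because $\log(2+N)=o(\sqrt h)$.

We may now let $\eta\to0$ so slowly that this share still tends to $0$. Put $\tilde q_j=r^2/(r^2+|\zeta_j|)\in(0,1)$. Good zeros satisfy $u_j=(1+O(\eta))\,\tilde q_j(1-\tilde q_j)$, so $V\sim W$.

Suppose that $W\to\infty$. Then $\max_j|u_j|=o(V)$. A good zero has $|u_j|\le\frac14+O(\eta)$ and $\arg u_j=O(\eta)$, so that $|1-2yu_j|\le e^{-y|u_j|}$ for $0\le y\le2$ once $\eta$ is small. A bad zero has $|1-2yu_j|\le e^{2y|u_j|}$. By~\eqref{eq:phi}, eventually $|\varphi(\theta)|^2\le e^{-yW/2}$, and Lemma~\ref{lem:gauss} applies.

Suppose finally that $W$ is bounded. A direct computation gives $|q_j-\tilde q_j|\le|u_j|\,|\arg(-\zeta_j)|$ for all $j$, so $\sum_j|q_j-\tilde q_j|\to0$. Let $\widetilde Y$ be a sum of independent Bernoulli variables with means $\tilde q_j$. The characteristic functions of $Y$ and $\widetilde Y$ differ by at most $\exp(2\sum_j|q_j-\tilde q_j|)-1$. Hence $p_a-\PP(\widetilde Y=a)\to0$ uniformly in $a$. Moreover, $\EE\widetilde Y=k+o(1)$.

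Write $\widetilde Y=k_0+Y_1-Y_2$, where $Y_1$ counts the successes among the indices with $\tilde q_j\le\frac12$, and $Y_2$ counts the failures among the $k_0$ other indices. Since $\tilde q_j(1-\tilde q_j)\le|u_j|$, the means and variances of $Y_1$ and $Y_2$ are at most $2W$. So we may assume that $Y_1$ and $Y_2$ converge in law, that their means converge to the means of the limits, and that $k-k_0$ is a constant $k'$.

For a sequence $f$, write $\mathcal D_a(f)=f_a^2-f_{a-1}f_{a+1}$. The law $f$ of a sum of independent Bernoulli variables has a Toeplitz matrix whose $2\times2$ minors are non-negative. It also satisfies $\mathcal D_a(f)\ge f_a^2/(a+1)$ for $a\ge0$, by Newton's inequalities. Both properties pass to the limit. Hence the limit laws $f'$ of $Y_1$ and $f''$ of $-Y_2$ are supported on intervals, on which $\mathcal D_a$ is positive. The law $f'*f''$ is supported on an interval and has the integer mean $k'$. So $k'=a'+a''$ with $f'_{a'}>0$ and $f''_{a''}>0$. The Cauchy--Binet formula now gives
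\[
\lim\,(p_k^2-p_{k-1}p_{k+1})=\mathcal D_{k'}(f'*f'')\ge\mathcal D_{a'}(f')\,\mathcal D_{a''}(f'')>0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
As $N\le\ell=nh$, we have $\log^2(2N)\le8\log^2n+2\log^2h$. So $h\ge C_1\log^2n$ implies $h\ge C_0\log^2(2N)$ if $C_1$ is large enough. A positive braid containing a half twist has $\ell\ge n(n-1)/2$. If also $\ell<C_1n\log^2n$, then $n$ and $\ell$ are bounded, which leaves finitely many words. Finally, every non-trivial Lorenz link is the closure of a positive braid containing a full twist~\cite{BW83}.
\end{proof}

\subsection{The displacement of a free motion}
\label{sub:disp}

It remains to prove Proposition~\ref{prop:disp}. The idea is that $x_i(\ell)-x_i(0)$ compares two random walkers that cross column $i$ in opposite directions. Such walkers must meet at a crossing, where the difference between them is measured by a single increment.

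Here $0<t<1$. For a real free motion, put $X_j=t^{j/2}x_j$ and $\phi_j=t^{-j}(X_{j-1}-X_j)$ for $1\le j\le n$, so that $X_i=\sum_{j>i}t^j\phi_j$. At a crossing $v$ with $i_v=j$, the vector $\phi$ changes by
\begin{equation}
\label{eq:avg}
(\phi_j,\phi_{j+1})\longmapsto\big((1-t)\phi_j+t\phi_{j+1},\ \phi_j\big)\,,
\end{equation}
and we have
\begin{equation}
\label{eq:delta}
m_v=t^{1+j/2}\delta_v\,,\qquad\delta_v:=\phi_j(v-1)-\phi_{j+1}(v-1)\,.
\end{equation}
Conversely, every solution of~\eqref{eq:avg} comes from a free motion, up to an additive constant.

Define a Markov chain $w_0,\dots,w_\ell$ on $\{1,\dots,n\}$ as follows. At a crossing of column $j$, a walker at $j$ moves to $j+1$ with probability $t$ and stays otherwise, a walker at $j+1$ moves to $j$, and any other walker stays. Each step is reversible for the measure $\pi_j=t^j$. Let $\PP$ be the finite measure on paths obtained by starting from $\pi$. The time-reversed chain obeys the same rules for the reversed word. Thus~\eqref{eq:avg} says that
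\begin{equation}
\label{eq:mart}
\phi_{w_v}(v)=\EE\big[\phi_{w_0}(0)\mid w_v,\dots,w_\ell\big]\,.
\end{equation}

\begin{lem}
\label{lem:tail}
Along any word, a walker started at $j$ ends at a position greater than $i$ with probability at most $t^{i+1-j}$.
\end{lem}

\begin{proof}
Let $t^a\xi_a$ be the probability that the current position exceeds $a$, for $0\le a\le n$, and put $\eta_a=\xi_{a-1}-\xi_a$. A crossing of column $a$ replaces $\xi_a$ by $\xi_{a-1}-t\xi_a+t\xi_{a+1}$. So it replaces $(\eta_a,\eta_{a+1})$ by $(t\eta_{a+1},\,\eta_a+(1-t)\eta_{a+1})$, and the sum of the positive parts of the $\eta_a$ never increases. Initially this sum is $t^{1-j}$. As $\xi_n=0$, we always have $\xi_i=\sum_{a>i}\eta_a\le t^{1-j}$.
\end{proof}

Fix $i$, and let $\psi$ be the solution of~\eqref{eq:avg} with $\psi_j(0)=\one_{j>i}$. The corresponding free motion starts at $t^{(i+1)/2}B^{-1}e_i$. We write its increments as $t^{(i+1)/2}\gamma_v$, and its differences in~\eqref{eq:delta} as $\delta_v^\psi$.

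\begin{lem}
\label{lem:gamma}
We have $\sum_vt^{-|i-i_v|/2}\gamma_v^2\le8t/(1-t)^2$.
\end{lem}

\begin{proof}
Fix an integer $a\ge0$. Let $\Phi$ be the convex function with $\Phi(u)=u^2$ for $u\le t^a$ and $\Phi(u)=2t^au-t^{2a}$ for $u\ge t^a$. The non-negative quantity $\sum_jt^j\Phi(\psi_j)$ is initially at most $2t^{a+i+1}/(1-t)$. At a crossing $v$ of column $j$, it decreases by
\[
t^j\Big((1-t)\Phi(\psi_j)+t\Phi(\psi_{j+1})-\Phi\big((1-t)\psi_j+t\psi_{j+1}\big)\Big)\ge0\,.
\]
If $j\le i-a$, then $\psi_j,\psi_{j+1}\le t^a$ by~\eqref{eq:mart} and Lemma~\ref{lem:tail}. The decrease then equals $t^{j+1}(1-t)(\delta_v^\psi)^2=(1-t)t^i\gamma_v^2$. Hence
\[
\sum_{i_v\le i-a}\gamma_v^2\le\frac{2t^{a+1}}{(1-t)^2}\,.
\]
The $\gamma_v$ are the increments of the free motion started at $B^{-1}e_i$, and this description is symmetric under the reflection $j\mapsto n-j$ of the columns. So the same bound holds for the sum over $i_v\ge i+a$. Summation by parts gives
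\[
\sum_vt^{-|i-i_v|/2}\gamma_v^2\le\frac{4t}{(1-t)^2}\Big(1+\sum_{a\ge1}(1-t^{1/2})t^{a/2}\Big)\le\frac{8t}{(1-t)^2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disp}]
By stationarity, the events $\{w_0\le i<w_\ell\}$ and $\{w_\ell\le i<w_0\}$ have the same measure $p$. By~\eqref{eq:mart}, the quantity $X_i(\ell)-X_i(0)$ is the integral of $\phi_{w_0}(0)$ over the first event minus its integral over the second. So we may assume $p>0$. Take a second walker $w'$, use the measure $\PP\otimes\PP$, and set $\mathcal E=\{w_0\le i<w_\ell,\ w'_\ell\le i<w'_0\}$. This event has measure $p^2$, and
\begin{equation}
\label{eq:pair}
t^{i/2}\big(x_i(\ell)-x_i(0)\big)=\frac1p\int_{\mathcal E}\big(\phi_{w_0}(0)-\phi_{w'_0}(0)\big)\,.
\end{equation}

Let $\nu$ be the last crossing $v$ with $w_v,w'_v\in\{i_v,i_v+1\}$, and let $\nu=0$ if there is none. A crossing without this property does not change the sign of $w-w'$. So on $\mathcal E$ we have $\nu\ge1$, $w_\nu=i_\nu+1$ and $w'_\nu=i_\nu$. Put $\Delta_v=\phi_{w_{v-1}}(v-1)-\phi_{w_v}(v)$, and define $\Delta'_v$ in the same way from $w'$. By~\eqref{eq:avg}, the integrand in~\eqref{eq:pair} equals
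\[
t\delta_\nu+\sum_{v\le\nu}\Delta_v-\sum_{v\le\nu}\Delta'_v\,.
\]
We bound the three contributions in terms of $S=\big(\sum_vt^{|i-i_v|/2}m_v^2\big)^{1/2}$.

Let $v$ be a crossing of column $j$. By Lemma~\ref{lem:tail}, applied forwards and backwards, the measure of $\mathcal E\cap\{\nu=v\}$ is at most
\[
\PP(w_v=j+1,\ w_\ell>i)\;\PP(w_v=j,\ w_0>i)\le t^{2j+1}\min(1,t^{i-j})^2=t^{i+j+1+|i-j|}\,.
\]
The Cauchy--Schwarz inequality and~\eqref{eq:delta} then give
\[
\frac1p\int_{\mathcal E}t|\delta_\nu|\le\Big(\int_{\mathcal E}t^2\delta_\nu^2\Big)^{1/2}\le t^{i/2}S\,.
\]

Next, the indicator of $\mathcal E\cap\{v\le\nu\}$ is the product of $\one_{w_0\le i}$ and an indicator that depends only on $w'$ and on $w_v,\dots,w_\ell$. The latter vanishes unless $w'_\ell\le i<w'_0$. Given $w_v$, the variable $\Delta_v$ has mean zero. By~\eqref{eq:mart} for $\psi$, we therefore have
\[
\EE\big[\one_{w_0\le i}\,\Delta_v\mid w_v,\dots,w_\ell\big]=-\EE\big[\psi_{w_{v-1}}(v-1)\,\Delta_v\mid w_v\big]=-t(1-t)\,\delta_v\delta_v^\psi\,\one_{w_v=j}\,.
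\]
It follows that
\[
\Big|\frac1p\int_{\mathcal E}\one_{v\le\nu}\,\Delta_v\Big|\le t^{j+1}(1-t)\,|\delta_v\delta^\psi_v|=t^{i/2}\,\frac{1-t}{\sqrt t}\,|m_v\gamma_v|\,.
\]
By Cauchy--Schwarz and Lemma~\ref{lem:gamma}, the sum over $v$ is at most $\sqrt8\,t^{i/2}S$. The terms $\Delta'_v$ are bounded in the same way, with $\one_{w'_0>i}$ in place of $\one_{w_0\le i}$.

Altogether, $|x_i(\ell)-x_i(0)|\le(1+2\sqrt8)S$. Since $t^{1/2}=e^{-s}$ and $(1+2\sqrt8)^2<45$, this is the desired inequality.
\end{proof}

\end{document}
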